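\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Non-orthogonal separation of variables for pseudo-Riemannian space forms
and complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all separating coordinates, orthogonal or not, on Lorentzian spaces of constant
curvature in every dimension. In arbitrary signature we find all those that have no null
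essential coordinates. As an application, we find all separating coordinates on $\C H^n$
for every $n\ge2$, which was the last open case among symmetric spaces of rank one.
\end{abstract}

{\bf MSC classes:} 70H20, 37J35, 70H06, 53B30, 53B35, 53C35

\tableofcontents

\section{Introduction}

To expand a field on Minkowski or anti-de Sitter space into modes, one first chooses
coordinates in which the variables separate. Some of the most useful choices, such as
light-cone coordinates, are not orthogonal. It is natural to ask for a complete list.

Coordinates $q^1,\dots,q^n$ are called {\it separating} for a metric $g$ if the
Hamilton--Jacobi equation $g^*(dW,dW)=c_1$ has a solution $W=\sum_iW_i(q^i,c)$ with
$\det(\p^2W/\p q^i\p c_j)\neq0$. Here $g^*$ is the inverse metric. Two separating systems
are {\it equivalent} if they separate the same solution $W$. All objects are smooth and,
unless we say otherwise, real. All statements are local and hold near a generic point.
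We start from the classical normal form.

\begin{Fact}[Benenti \cite{Be80}, Kalnins and Miller \cite{KM81}]
Every separating system is equivalent to a system $(x^1,\dots,x^m,y^1,\dots,y^r)$ in which
\begin{equation}\label{eq:normal}
g^*=\sum_{a=1}^m\varphi^a(x)\bigl(h_a+A_a(x^a)\bigr),\qquad
h_a=\p_a^2\quad\text{or}\quad h_a=2\,\p_a\,\theta_a(x^a).
\end{equation}
Here $\theta_a$ takes values in $E=\operatorname{span}(\p_{y^1},\dots,\p_{y^r})$, $A_a$ takes
values in $S^2E$, and $(\varphi^a)$ is a {\rm St\"ackel row}, that is, the first row of the
inverse of a matrix $(S_{ab}(x^a))$. Conversely, such coordinates are separating.
\end{Fact}

The coordinates $y$ are {\it ignorable} and the coordinates $x$ are {\it essential}. An
essential coordinate is {\it null} if $h_a$ has the second form. Reparametrising an $x^a$,
changing $y$ linearly, and adding to $y$ a function of a single $x^a$ all give equivalent
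systems.

A function of the form $V=\sum_a\varphi^aV_a(x^a)$ is a {\it separable potential}.
Equivalently (see e.g.\ \cite{Be16}),
\begin{equation}\label{eq:pot}
\p_a\p_bV=\p_a\ln|\varphi^b|\;\p_bV+\p_b\ln|\varphi^a|\;\p_aV\qquad(a\ne b).
\end{equation}
St\"ackel rows are characterised by the condition that every $\varphi^c$ satisfies
\eqref{eq:pot}. We will use two standard operations with a separable potential $V\ne0$.
\begin{itemize}
\item[(O1)] $(\varphi^1,\dots,\varphi^m,V)$ is a St\"ackel row in $m+1$ variables. To see
this, border $S$ by the column $(-V_1,\dots,-V_m,1)^\top$ and by zeros.
\item[(O2)] $(\varphi^a/V)$ is a St\"ackel row, for which $1/V$ is separable. To see this,
replace the first column of $S$ by $(V_a)$. This is the St\"ackel transform.
\end{itemize}

Let $g$ have constant curvature $K$. Its {\it orthogonal} separating coordinates were listed
by Kalnins, Miller and Reid \cite{KMR}. Rajaratnam and McLenaghan \cite{RM} gave a recursive
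description, and Bolsinov, Konyaev and Matveev \cite{BKM} proved that the list is complete
and gave closed formulas. In Riemannian signature and on de Sitter space, every separating
system is equivalent to an orthogonal one \cite{Ka,Be92}. This fails for Minkowski and
anti-de Sitter spaces. Non-orthogonal systems were classified in dimensions at most four,
see \cite{BoKM,KM79,KMS4}. In higher dimensions, Reid \cite{Re} (see also \cite{KM87})
classified separation for the free time-dependent Schr\"odinger equation. This is the case
of Minkowski space in which one essential coordinate is assumed to be a null Cartesian
coordinate.

Bolsinov, Dullin, Matveev and Nikolayevsky \cite[\S1]{BDMN} record two problems as open. The
first is to describe non-orthogonal separation for constant curvature metrics of indefinite
signature. The second is to describe separation on $\C H^n$ for $n\ge4$. We prove the
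following results.
\begin{itemize}
\item In every dimension and signature, we describe all systems \eqref{eq:normal} of constant
curvature that have no null coordinates (Theorem \ref{thm:1}).
\item We solve the first problem completely in Lorentzian signature (Theorem \ref{thm:2}).
\item We solve the second problem (Theorem \ref{thm:3}).
\end{itemize}
One part of the first problem is not solved here, namely systems with null coordinates in
signature $(p,q)$ with $p,q\ge2$. We also do not discuss when different data in our lists
give equivalent systems.

The method comes from \cite{BKM}. There, separating coordinates are encoded by a labelled
forest, and flat coordinates are obtained by evaluating $\sqrt{\prod_i(t-x^i)}$ and its
derivatives at the roots of a polynomial. We show that non-orthogonal systems arise when an
{\it operator} is substituted for $t$. The interpolation identity used in \cite[\S4.1]{BKM}
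then turns the curvature equations into algebraic relations between these operators.
Operators are substituted into characteristic polynomials in a similar way in the gluing
construction for geodesically equivalent metrics \cite{BM}.

\subsection{Description of separating systems without null coordinates}

We first recall the data of \cite{BKM}. Let $\mathsf F$ be a rooted forest whose edges are
directed towards the roots. We write $\alpha=\nx(\beta)$ if there is an edge from $\beta$ to
$\alpha$, and $\alpha\prec\beta$ if there is a path. The edge leaving $\beta$ carries a number
$\lambda_\beta$. A vertex $\alpha$ carries a block of $n_\alpha$ coordinates $x^i$,
$i\in\alpha$, and a polynomial $P_\alpha(t)=\sum_kp_{\alpha,k}t^k$ of degree at most
$n_\alpha+1$. We put $a_\alpha=p_{\alpha,n_\alpha+1}$ and require:
\begin{itemize}
\item[(i)] $a_\alpha=-4K$ for every root $\alpha$, and $K=0$ if there are several roots;
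\item[(ii)] $P_\alpha(\lambda_\beta)=0$ and $P'_\alpha(\lambda_\beta)=a_\beta$ if
$\alpha=\nx(\beta)$;
\item[(iii)] $P_\alpha'(\lambda)=0$ if two edges entering $\alpha$ carry the same number
$\lambda$.
\end{itemize}
Define a diagonal metric $g_0$ by
\begin{equation}\label{eq:g0}
g^{ii}=\frac{P_\alpha(x^i)}{F_\alpha\,\chi_\alpha'(x^i)}\quad(i\in\alpha),\qquad
\chi_\alpha(t)=\prod_{i\in\alpha}(t-x^i),\qquad
F_\alpha=\prod_{\substack{\gamma\preceq\alpha\\ \gamma\text{ not a root}}}
\chi_{\nx(\gamma)}(\lambda_\gamma).
\end{equation}

\begin{Fact}[{\cite[Theorem 1.1]{BKM}}]\label{fact:BKM}
The metric \eqref{eq:g0} has constant curvature $K$, and $(g^{ii})$ is a St\"ackel row. Every
metric of constant curvature $K$ in orthogonal separating coordinates takes this form after
the coordinates are renumbered and reparametrised.
\end{Fact}

Shifting the coordinates of each block by a constant, we may assume that $P_\alpha(0)\ne0$.
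Then all $\lambda_\beta$ are nonzero. We introduce the polynomials
$$
\widehat P_\alpha(t)=t^{n_\alpha+1}P_\alpha(1/t),\qquad
Q_\beta(t)=\widehat P_{\nx(\beta)}(t)/(1-\lambda_\beta t).
$$
The new data are a nondegenerate symmetric form $\eta$ on $E$ and, for each vertex $\alpha$,
an $\eta$-self-adjoint operator $N_\alpha$ on $E$. They must satisfy three conditions.
\begin{itemize}
\item[(iv)] $N_\alpha N_\beta=0$ if $\alpha$ and $\beta$ are incomparable, and
$\lambda_\gamma N_\alpha N_\beta=N_\beta$ if $\alpha=\nx(\gamma)$ and $\gamma\preceq\beta$.
\item[(v)] $\widehat P_\beta(N_\beta)=0$ if $\beta$ is a root, and
$\widehat P_\beta(N_\beta)=a_\beta-\lambda_\beta^{n_\alpha+1}N_\alpha Q_\beta(N_\alpha)$ if
$\alpha=\nx(\beta)$.
\item[(vi)] The following four-linear form on $E$ is totally symmetric (here
$p_{\alpha,k}=0$ for $k<0$):
$$
4K\,\eta\otimes\eta+\sum_\alpha\frac1{F_\alpha|_{x=0}}\sum_{j,l\ge1}
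p_{\alpha,\,n_\alpha+1-j-l}\ \eta(N_\alpha^j\,\cdot,\cdot)\otimes\eta(N_\alpha^l\,\cdot,\cdot).
$$
\end{itemize}
Taking adjoints in (iv) shows that the $N_\alpha$ commute. We set
\begin{equation}\label{eq:main}
g=g_0+\eta(D\,dy,dy),\qquad D=\prod_\alpha D_\alpha,\qquad
D_\alpha=\prod_{i\in\alpha}(1-x^iN_\alpha).
\end{equation}

\begin{Theorem}\label{thm:1}
Under conditions {\rm(i)--(vi)}, the metric \eqref{eq:main} has constant curvature $K$ and is
of the form \eqref{eq:normal}. Conversely, every metric \eqref{eq:normal} of constant curvature
$K$ without null coordinates takes the form \eqref{eq:main}, with data satisfying
{\rm(i)--(vi)}, after the essential coordinates are renumbered and reparametrised.
\end{Theorem}

\begin{Ex}\label{ex:r1}
For $r=1$, condition (vi) is empty. By (iv), the vertices with $N_\alpha\ne0$ form a path
ending at a root. By (v), either $D=1$ and $K=0$, or
$D=\mathrm{const}\cdot F_\alpha\chi_\alpha(\nu)$. Here $\nu$ is a root of $P_\alpha$ that is
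multiple or is not carried by an edge entering $\alpha$.
\end{Ex}

\begin{Ex}
Take isolated vertices with $n_\alpha=1$ and $P_\alpha=\pm1$. For arbitrary quadratic forms
$B_1,\dots,B_l$ we obtain the flat metric
$$
\sum_j(dx_j^2-d\tilde x_j^2)+2\sum_a dy^ad\tilde y^a+\sum_j(x_j+\tilde x_j)B_j(dy,dy).
$$
Thus, in general signature, the solutions of (iv)--(vi) include arbitrary tuples of quadratic
forms. One should not expect a table of normal forms for them.
\end{Ex}

\subsection{Which separating coordinates exist in Lorentzian signature?}

Consider a Euclidean metric $|d\xi|^2$ of the form \eqref{eq:g0} whose forest is connected,
with root $\alpha$. If its dimension is at least two, then by Lemma \ref{lem:eucl} it is of one
of two kinds, in suitable Cartesian coordinates $\xi$.
\begin{itemize}
\item It is {\it central}: $\deg P_\alpha=n_\alpha$, and $|\xi|^2$ is separable.
\item It is {\it parabolic}: $\deg P_\alpha=n_\alpha-1$, $\xi=(Y,\xi')$, and both $Y$ and
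$4Y^2+|\xi'|^2$ are separable.
\end{itemize}
A one-dimensional metric counts as both central and parabolic, with $\xi=Y$.

Take several such metrics $g_\gamma$, which we call {\it factors}. For each of them take a
polynomial $f_\gamma(u)$ of degree at most two, positive on the interval considered. The
number $\delta_\gamma=\frac14(2f_\gamma\ddot f_\gamma-\dot f_\gamma^2)$ is constant. Put
\begin{equation}\label{eq:heat}
\bar g^*=2\,\p_u\p_z+\sum_\gamma\frac{H_\gamma}{f_\gamma(u)},
\end{equation}
where each $H_\gamma$ is of one of the following types:
\begin{itemize}
\item[(a)] $H_\gamma=g_\gamma^*+\delta_\gamma|\xi_\gamma|^2\p_z^2$, with $g_\gamma$ central;
\item[(b)] $H_\gamma=g_\gamma^*+c_\gamma Y_\gamma\p_z^2$, with $g_\gamma$ parabolic,
$\delta_\gamma=0$ and $c_\gamma\in\R$;
\item[(c)] $H_\gamma=g_\gamma^*+\bigl(\p_{y_\gamma}+2\sqrt{\delta_\gamma}\,Y_\gamma\p_z\bigr)^2
+\delta_\gamma|\xi'_\gamma|^2\p_z^2$, with $g_\gamma$ parabolic, $\delta_\gamma>0$, and an
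additional ignorable coordinate $y_\gamma$.
\end{itemize}
The coordinates are $u$, $z$, the $y_\gamma$, and the separating coordinates of the factors.

A {\it mirror} of a factor is a linear function $\rho$ with unit gradient such that
$\rho^{-2}$ is separable for $g_\gamma$. It is a function of $\xi_\gamma$ in type (a), and of
$\xi'_\gamma$ in types (b) and (c). Theorem \ref{thm:1} applies to $g_\gamma+\rho^2dy^2$, so
Example \ref{ex:r1} gives $\rho^2$ in separating coordinates.

\begin{Theorem}\label{thm:2}
Let $g$ have signature $(-,+,\dots,+)$, dimension $n\ge3$ and constant curvature
$K\in\{1,0,-1\}$. Every separating system for $g$ is equivalent to one of the following.
\begin{itemize}
\item[{\rm(A)}] An orthogonal separating system. For $K=-1$, two of its ignorable coordinates
may be complex conjugate. All these systems are listed in {\rm\cite{BKM}}.
\item[{\rm(B)}] A system in which $g=\bar g$, with $\bar g$ given by \eqref{eq:heat}. Here $K=0$.
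\item[{\rm(C)}] A system in which $g=\bar g/(f_\gamma\rho^2)$, where $\rho$ is a mirror of one
of the factors $g_\gamma$. Here $K=-1$.
\end{itemize}
Conversely, the metrics in {\rm(B)} and {\rm(C)} have the stated curvature, and their
coordinates are separating.
\end{Theorem}

Case (B) is the setting of \cite{Re,KM87}. We have not compared our list with theirs item by
item, and we claim no priority for it. We derive it afresh because (C) needs it in this exact
form. The new statements are that Minkowski space has no other non-orthogonal systems, and the
classification for anti-de Sitter space. Type (c) is the Landau gauge for a constant magnetic
field, transferred to a free particle by a time-dependent rotation and dilation.

\begin{Ex}
The metric
$g^*=\xi^2\bigl(2(1+u^2)\p_u\p_z+\p_Y^2+\p_\xi^2+(\p_y+2Y\p_z)^2+\xi^2\p_z^2\bigr)$ is that of
five-dimensional anti-de Sitter space. It separates in $u,y,z$ together with parabolic
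coordinates in the $(Y,\xi)$-plane.
\end{Ex}

\subsection{Separating coordinates on complex hyperbolic spaces}

Given data (i)--(iii), let $\mu_1,\mu_2,\dots$ be the functions $F_\alpha\sigma_{\alpha,k}$,
$1\le k\le n_\alpha$. Here $\sigma_{\alpha,k}$ is the $k$-th elementary symmetric polynomial in
the coordinates of the block $\alpha$.

\begin{Theorem}\label{thm:3}
Let $g_0$ be a positive definite metric \eqref{eq:g0} of dimension $n\ge2$ with $K=-1$. Then
\begin{equation}\label{eq:CH}
g=g_0+\sum_{j,k=1}^ng_0^*(d\mu_j,d\mu_k)\,dy^jdy^k
\end{equation}
is a K\"ahler metric of constant holomorphic curvature $-4$, and the coordinates $(x,y)$ are
separating. Every separating system on $\C H^n$ is equivalent to one of these.
\end{Theorem}

The cases $n=2,3$ and all other symmetric spaces of rank one were known, see
\cite{BKW83,BKW85,BDMN} and the references in \cite{BDMN}. For a forest with one vertex,
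\eqref{eq:CH} is the orthotoric metric of \cite{Br,ACG}.

\section{Proof of Theorem \ref{thm:1}}

\subsection{Equations corresponding to constant curvature and separability}

Let $g=g_0+G$, where $g_0$ is any metric in the variables $x$ and $G(x)$ is a nondegenerate
symmetric form on $E$. Put
$$
w_i=\tfrac12G^{-1}\p_iG,\qquad \Theta=K\,1\otimes1+\sum_{i,j}g^{ij}w_i\otimes w_j .
$$
We call a sum $\sum a\otimes b$ of products of operators {\it $G$-symmetric} if the form
$\sum G(a\,\cdot,\cdot)\otimes G(b\,\cdot,\cdot)$ is totally symmetric.

\begin{Lemma}\label{lem:curv}
The metric $g$ has constant curvature $K$ if and only if $g_0$ does, $\Theta$ is
$G$-symmetric, and
\begin{equation}\label{eq:ricc}
\p_iw_j-\textstyle\sum_k\Gamma_{ij}^kw_k+w_iw_j+Kg_{ij}=0.
\end{equation}
In this case all $w_i(x)$ lie in one commutative unital algebra $\A$, whose elements are
self-adjoint for every $G(x)$. Moreover, $G(x)=G(x_0)M(x)^2$, where $M(x)\in\A$ and
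$\nabla\nabla M+KMg_0=0$.
\end{Lemma}

\begin{proof}
The map $y\mapsto-y$ is an isometry. So the submanifolds $y=\mathrm{const}$ are totally
geodesic, and the curvature components with an odd number of $y$-indices vanish. For
$e,e'\in E$ we have $\nabla_{\p_i}e=\nabla_e\p_i=w_ie$ and
$\nabla_ee'=-\sum g^{ij}G(w_ie,e')\p_j$. Hence
\begin{gather*}
R(\p_i,e)\p_j=\bigl(\p_iw_j-\textstyle\sum_k\Gamma_{ij}^kw_k+w_iw_j\bigr)e,\\
R(e_1,e_2)e_3=\textstyle\sum g^{ij}\bigl(G(w_ie_1,e_3)\,w_je_2-G(w_ie_2,e_3)\,w_je_1\bigr).
\end{gather*}
The Bianchi identity determines the remaining mixed components. This proves the first claim.

The skew part of \eqref{eq:ricc} is $\p_iw_j-\p_jw_i+[w_i,w_j]=0$. The definition of $w_i$
gives $\p_iw_j-\p_jw_i+2[w_i,w_j]=0$. So the $w_i$ commute at each point, and $\sum w_idx^i$ is
closed. Let $\A$ be generated by the $w_i(x_0)$. Along any curve, \eqref{eq:ricc} is an ODE
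that preserves $\A$, so $w_i(x)\in\A$. Take $M=\exp\int_{x_0}^x\sum w_idx^i$.
\end{proof}

Now let $g$ be a metric \eqref{eq:normal} of constant curvature without null coordinates. By
Fact \ref{fact:BKM} we may assume that $g_0$ is given by \eqref{eq:g0}. For distinct indices
$i\in\alpha$ and $j\in\beta$, put $v_{ij}=\frac12\p_i\ln|g_{jj}|$. Then
$$
v_{ij}=\frac1{2(x^i-x^j)}\ \text{ if }\alpha=\beta,\qquad
v_{ij}=\frac1{2(x^i-\lambda_\gamma)}\ \text{ if }\alpha=\nx(\gamma),\ \gamma\preceq\beta,
$$
and $v_{ij}=0$ otherwise. We write $i\prec j$ if $\alpha\prec\beta$.

For $i\neq j$ let $\Delta_{ij}=w_iw_j-v_{ij}w_j-v_{ji}w_i$. Equation \eqref{eq:ricc} reads
$\p_iw_j+\Delta_{ij}=0$. Equation \eqref{eq:pot} for the entries of $G^{-1}$ reads
$-2\p_iw_j+4\Delta_{ij}=0$. Together they are equivalent to
\begin{equation}\label{eq:off}
w_i=w_i(x^i),\qquad w_iw_j=v_{ij}w_j+v_{ji}w_i\quad(i\ne j).
\end{equation}
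The diagonal part of \eqref{eq:ricc} is
\begin{equation}\label{eq:diag}
g^{ii}(w_i'+w_i^2)+\tfrac12(\p_ig^{ii})w_i+\sum_{j\ne i}g^{jj}v_{ji}w_j+K=0.
\end{equation}
We will use the following identity, in which the index $\alpha$ is omitted. It says that the
finite residues of $P(\zeta)/\bigl((\zeta-s)(\zeta-t)\chi(\zeta)\bigr)$ add up to $a$:
\begin{equation}\label{eq:lagr}
\sum_i\frac{P(x^i)}{(x^i-s)(x^i-t)\chi'(x^i)}
=a-\frac1{s-t}\Bigl(\frac{P(s)}{\chi(s)}-\frac{P(t)}{\chi(t)}\Bigr).
\end{equation}

\subsection{Construction of the operators $N_\alpha$}

Shift each block so that one of its coordinates vanishes at $x_0$. Then $P_\alpha(0)\neq0$.

\begin{Lemma}\label{lem:N}
After reparametrising the coordinates at the leaves with $n_\alpha=1$, there are
$N_\alpha\in\A$ such that
\begin{equation}\label{eq:w}
w_i=-\tfrac12N_\alpha(1-x^iN_\alpha)^{-1}\qquad\text{for all }i\in\alpha.
\end{equation}
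\end{Lemma}

\begin{proof}
{\it Case $n_\alpha\ge2$.} For $i,j\in\alpha$, equation \eqref{eq:off} is the resolvent
identity $2(x^i-x^j)w_iw_j=w_j-w_i$. Let $x^j$ be the coordinate that vanishes at $x_0$, and
put $N=-2w_j(0)$. Setting $x^j=0$ gives $w_i(1-x^iN)=-N/2$. Hence $(1-2x^iw_i)(1-x^iN)=1$, and
\eqref{eq:w} holds for $i\ne j$. Substituting this into the identity gives \eqref{eq:w} for $j$.

Now let $\alpha=\{i\}$, and write $x=x^i$ and $w=w_i$. It is enough to prove that
$w'+2w^2=0$. Put
$$
\Psi=K+\sum_{j\prec i}g^{jj}v_{ji}w_j,\qquad \kappa=K+\sum_{j\prec i}g^{jj}v_{ji}^2 .
$$
By \eqref{eq:off}, $\Psi w=\kappa w$. By \eqref{eq:lagr} with $s=t=\lambda_\gamma$ and by (ii),
the block $\beta=\nx(\gamma)$, $\gamma\preceq\alpha$, contributes
$\frac{a_\beta}{4F_\beta}-\frac{a_\gamma}{4F_\gamma}$ to $\kappa$. The sum telescopes, so
$\kappa=-a_\alpha/(4F_\alpha)$. Equation \eqref{eq:diag} becomes
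\begin{equation}\label{eq:one}
g^{ii}(w'+2w^2)+\tfrac12(\p_ig^{ii})w+(\Psi-g^{ii}w^2)=0.
\end{equation}

{\it Case $n_\alpha=1$, $\alpha$ not a leaf.} Take $\gamma$ with $\nx(\gamma)=\alpha$ and an
index $k\in\gamma$. Put $\lambda=\lambda_\gamma$ and $v=v_{ik}=1/(2(x-\lambda))$. By
\eqref{eq:off}, $w-v$ annihilates $w_j$ and $w_j'$ for all $j\in\gamma$. Multiply equation
\eqref{eq:diag} for the index $k$ by $w-v$. We get $(w-v)(g^{ii}vw+\Psi)=0$, that is,
$\Psi-g^{ii}w^2=(\kappa/v-g^{ii}v)w$. Then \eqref{eq:one} gives
$$
2P_\alpha(x)\,(w'+2w^2)=
-\Bigl(P_\alpha'(x)-a_\alpha(x-\lambda)-\frac{P_\alpha(x)}{x-\lambda}\Bigr)w .
$$
The bracket vanishes because $P_\alpha=(x-\lambda)(a_\alpha x+\mathrm{const})$.

{\it Case $n_\alpha=1$, $\alpha$ a leaf.} We may assume that $w\ne0$. In the four-linear form
associated with $\Theta$, the operator $w$ can be moved from the first argument to the second.
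By total symmetry it can be moved to any argument. So $(w\otimes1)\Theta=(1\otimes w)\Theta$.
By \eqref{eq:off}, $(w\otimes1)\Theta=w\otimes\Psi+g^{ii}w^2\otimes w$. Therefore
$$
w\otimes(\Psi-g^{ii}w^2)=(\Psi-g^{ii}w^2)\otimes w,
$$
and $\Psi-g^{ii}w^2$ is a scalar multiple of $w$. By \eqref{eq:one}, $w'+2w^2=s(x)w$ for a
scalar function $s$. Pass to a new coordinate $\tilde x$ with $\tilde x''=s\tilde x'$ and
$\tilde x(0)=0$, and call it $x$ again. Then $w'+2w^2=0$.

It remains to check that $g_0$ keeps its form. Write $g^{ii}=p(x)/F_\alpha$. Equation
\eqref{eq:one} reads $pw^2-\frac12p'w=F_\alpha\Psi$, and the right-hand side does not depend
on $x$. Differentiating, we get
$$
0=(\tfrac12p''+4F_\alpha\Psi)w=(\tfrac12p''-a_\alpha)w .
$$
So $p=a_\alpha x^2+\dots$ is a polynomial of degree at most two, and (i)--(iii) still hold.
\end{proof}

By \eqref{eq:w}, $D^{-1}\p_iD=2w_i$. Hence $\eta=GD^{-1}$ is a constant symmetric form, and
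$g$ is given by \eqref{eq:main}.

\subsection{The algebraic conditions}

Let $g$ be given by \eqref{eq:main} with commuting self-adjoint operators $N_\alpha$. We show
that \eqref{eq:off}, \eqref{eq:diag} and the $G$-symmetry of $\Theta$ are successively
equivalent to (iv), (v) and (vi). This proves both statements of Theorem \ref{thm:1}.

{\bf Condition (iv).} Within a block, \eqref{eq:off} follows from \eqref{eq:w}. For
incomparable blocks it says that $N_\alpha N_\beta=0$. For $i\in\alpha=\nx(\gamma)$ and
$j\in\beta\succeq\gamma$, it says that $(w_i-v_{ij})w_j=0$. Since
$$
w_i-v_{ij}=\frac{(\lambda_\gamma N_\alpha-1)(1-x^iN_\alpha)^{-1}}{2(x^i-\lambda_\gamma)},
$$
equation \eqref{eq:off} is equivalent to (iv).

{\bf Condition (v).} Let $i\in\beta$, and let $\mathcal E_i$ be four times the left-hand side
of \eqref{eq:diag}. Put $Z_\beta=\widehat P_\beta(N_\beta)$. We claim that
\begin{equation}\label{eq:E}
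\mathcal E_i=4K+\sum_{\substack{\gamma\preceq\beta\\ \alpha=\nx(\gamma)}}
\frac{a_\alpha-Q_\gamma(N_\alpha)D_\alpha^{-1}}{F_\alpha}
+\frac{a_\beta-Z_\beta(1-x^iN_\beta)^{-1}D_\beta^{-1}}{F_\beta}.
\end{equation}
The contribution of each block is a rational function of one operator $N$, with invertible
denominator. So it is enough to compute it for a number $N=1/s$, when $w_j=1/(2(x^j-s))$. For
a block $\alpha\prec\beta$, use \eqref{eq:lagr} with $t=\lambda_\gamma$. The terms from the
block $\beta$, multiplied by $F_\beta$, are the residues of
$P_\beta(\zeta)/\bigl((\zeta-s)(\zeta-x^i)\chi_\beta(\zeta)\bigr)$ at the points $x^j$,
$j\in\beta$, including the double pole $x^i$. They add up to $a_\beta$ minus the residue at
$s$. This proves \eqref{eq:E}.

For a root $\beta$, the equation $\mathcal E_i=0$ means that $Z_\beta=0$. We proceed by
induction. Let $\alpha=\nx(\beta)$, and suppose that $\mathcal E_j=0$ for $j\in\alpha$ and that
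$N_\alpha Z_\alpha=0$. Write $\lambda=\lambda_\beta$, $Q=Q_\beta(N_\alpha)$ and
$T=\lambda^{n_\alpha+1}N_\alpha Q$. We have $Q=Z_\alpha+\lambda N_\alpha Q$ and
$(1-\lambda N_\alpha)N_\alpha Q=0$. So $D_\alpha$ acts on $Z_\alpha$ as $1$, and on
$N_\alpha Q$ as $\lambda^{-n_\alpha}\chi_\alpha(\lambda)$. Hence
$QD_\alpha^{-1}=Z_\alpha+T/\chi_\alpha(\lambda)$, and
$$
F_\beta\,\mathcal E_i=F_\beta(\mathcal E_i-\mathcal E_j)
=a_\beta-T-Z_\beta(1-x^iN_\beta)^{-1}D_\beta^{-1}.
$$
By (iv) and (ii),
$N_\beta T=\lambda^{n_\alpha}Q_\beta(1/\lambda)N_\beta=P_\alpha'(\lambda)N_\beta=a_\beta N_\beta$.
So $N_\beta$ annihilates $a_\beta-T$. Therefore $\mathcal E_i=0$ if and only if
$Z_\beta=a_\beta-T$, which is (v). In that case $N_\beta Z_\beta=0$, and the induction
continues.

{\bf Condition (vi).} Put $s=N_\alpha\otimes1$ and $t=1\otimes N_\alpha$. The block $\alpha$
contributes to $4\Theta$ the divided difference, at the nodes $x^i$, $i\in\alpha$, of the
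function
$$
\zeta\mapsto F_\alpha^{-1}P_\alpha(\zeta)\,st\,(1-\zeta s)^{-1}(1-\zeta t)^{-1}.
$$
So the rational function $\Theta(x)$ is regular at $x=0$. There the divided difference is the
Taylor coefficient at $\zeta^{n_\alpha-1}$. Thus (vi) says that $\Theta(0)$ is
$\eta$-symmetric.

Equation \eqref{eq:ricc} implies $\p_i\Theta=-(w_i\otimes1+1\otimes w_i)\Theta$. This is an
identity between rational functions, so it also holds near $x=0$. There it gives
$\Theta(x)=(D^{-1/2}\otimes D^{-1/2})\Theta(0)$. Hence the four-linear form of $\Theta(x)$ and
$G(x)$ is obtained from that of $\Theta(0)$ and $\eta$ by applying $D^{1/4}$ to all four
arguments. So one is totally symmetric exactly when the other is. By rationality this extends
to all $x$. Theorem \ref{thm:1} is proved.

\section{Proof of Theorem \ref{thm:2}}

\subsection{Separable potentials on a Euclidean factor}

\begin{Lemma}\label{lem:eucl}
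Let \eqref{eq:g0} be Euclidean, of dimension at least two, with a connected forest. In suitable
Cartesian coordinates, the separable polynomials of degree at most two are spanned either by
$1,|\xi|^2$ (the central case) or by $1,Y,4Y^2+|\xi'|^2$ (the parabolic case). If $\rho$ is a
nonconstant affine function and $\rho^{-2}$ is separable, then $\rho$ is a linear function of
$\xi$, respectively of $\xi'$.
\end{Lemma}

\begin{proof}
By \cite[\S3.1]{BKM}, there is a diagonal, geodesically compatible tensor $L$ whose eigenvalues
are the coordinates $x^i$ of the root block and some constants. In Cartesian coordinates, such
a tensor has the form $A+e\otimes\xi+\xi\otimes e+c\,\xi\otimes\xi$ with constant $A,e,c$. The
tensor $\mathcal K=\tr L-L$ is a diagonal Killing tensor, so $d(\mathcal K\,dV)=0$ for every
separable $V$; see \cite[\S4]{Be16}. After rescaling $L$ and moving the origin, there are two
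cases:
$$
L=A+\xi\otimes\xi,\qquad\text{or}\qquad
L=A+e\otimes\xi+\xi\otimes e,\quad |e|=1,\quad Ae\in\R e,\quad Y=\ip e\xi .
$$
For the root $\alpha$ we have
$|\nabla\sum x^i|^2=p_{\alpha,n_\alpha}\sum x^i+p_{\alpha,n_\alpha-1}$. So the two cases are
$\deg P_\alpha=n_\alpha$ and $\deg P_\alpha=n_\alpha-1$.

The functions $\sum_i(x^i)^{n_\alpha-1+k}/\chi_\alpha'(x^i)$ are separable. For $k=1,2$ they
equal $\sum x^i$ and $\frac12\bigl((\sum x^i)^2+\sum(x^i)^2\bigr)$. Computing $\tr L$ and
$\tr L^2$ shows that the listed polynomials are separable.

Conversely, let $V$ be the leading homogeneous part, of degree $k\in\{1,2\}$, of a separable
polynomial. The top-degree term of $d(\mathcal K\,dV)=0$ gives
$$
d|\xi|^2\wedge dV=0,\qquad\text{respectively}\qquad
(k+2)\,dY\wedge dV=\tfrac12\,d(\p_YV)\wedge d|\xi|^2 .
$$
In the first case $V$ is a multiple of $|\xi|^2$. In the second case, $V$ is a multiple of $Y$
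if $k=1$. If $V=\frac12\ip{H\xi}\xi$, we get $4e\wedge H\xi=He\wedge\xi$. Taking $\xi=e$ gives
$He=he$ for a number $h$, and then $H=h/4$ on $e^\perp$. Subtracting a listed polynomial lowers
the degree, so the list is complete.

For $V=\rho^{-2}$ we get the polynomial identity
$\rho\,d(\mathcal K\,d\rho)=3\,d\rho\wedge\mathcal K\,d\rho$. So $\nu=\nabla\rho$ is an
eigenvector of $L$ at every point of the hyperplane $\rho=0$. On this hyperplane, $L\nu$ equals
$A\nu-\rho(0)\xi$, respectively $A\nu-\rho(0)e+\ip\nu e\xi$. Varying $\xi$, we get $\rho(0)=0$
in the first case and $\ip\nu e=0$ in the second. In the second case it then follows that
$0=\ip{L\nu}e=-\rho(0)$.
\end{proof}

\subsection{Flat coordinates for the metric \eqref{eq:heat}}

The coefficients of the terms added to $g_\gamma^*$ in (a)--(c) are separable for $g_\gamma$.
By \eqref{eq:pot}, the functions $1$ and $g_\gamma^{ii}/f_\gamma$ form a St\"ackel row. So
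\eqref{eq:heat} is of the form \eqref{eq:normal}. Omitting the index $\gamma$, we define
$X_\gamma$ and $s_\gamma$ as follows.
\begin{itemize}
\item[(a)] $X=\sqrt f\,\xi$ and $s=\frac14\dot f|\xi|^2$.
\item[(b)] $X=(\sqrt f\,Y+b(u),\sqrt f\,\xi')$ and
$s=\frac14\dot f|\xi|^2+\dot b\sqrt f\,Y+\frac12\int\dot b^2du$, where
$\ddot b=\frac12cf^{-3/2}$.
\item[(c)] $X=\bigl(\Phi(u)(Y+\mathrm iy),\sqrt f\,\xi'\bigr)$ and
$s=\frac14\dot f(|\xi|^2+y^2)+\sqrt\delta\,Yy$. Here $\Phi$ is a complex affine function with
$|\Phi|^2=f$ and $\Phi\dot{\bar\Phi}=\frac12\dot f+\mathrm i\sqrt\delta$.
\end{itemize}
In these three cases, $|dX|^2-2\,du\,ds$ equals
$$
f|d\xi|^2-\frac{\delta|\xi|^2}fdu^2,\qquad f|d\xi|^2-\frac{cY}fdu^2,\qquad
f(|d\xi|^2+dy^2)-4\sqrt\delta\,Y\,dy\,du-\frac{\delta|\xi'|^2}fdu^2 .
$$
Hence $\bar g=2\,du\,dv+\sum|dX_\gamma|^2$ with $v=z-\sum s_\gamma$. For a mirror $\rho$, the
function $Z=\sqrt{f_\gamma}\,\rho$ is a Cartesian component of $X_\gamma$. So $Z^{-2}\bar g$ is
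the anti-de Sitter metric in Poincar\'e form. It is of the form \eqref{eq:normal} by (O2). This
proves the last statement of Theorem \ref{thm:2}.

\subsection{Reduction to a null Cartesian coordinate in Minkowski space}

Let $g$ be as in Theorem \ref{thm:2} and of the form \eqref{eq:normal}. Suppose first that
there are no null coordinates, and consider the algebra $\A$ of Lemma \ref{lem:curv}.

If $\A$ has no nonzero nilpotent elements, it is diagonalisable over $\C$. Then $G(x)$ is
diagonal in a constant complex basis. A pair of conjugate eigenspaces spans a real subspace of
neutral signature. So there is at most one such pair, it consists of two lines $\C e$ and
$\C\bar e$, and in its presence $g_0$ is positive definite. Let $Me=\rho e$. The symmetry of
$\Theta$ on $(e,e,\bar e,\bar e)$ gives $K=-g_0^*(d\ln\rho,d\ln\bar\rho)<0$. We are in case (A).

Otherwise, $\A$ contains an element $N\ne0$ with $N^2=0$. Its image is isotropic, so it is a
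null line $\R e$. This line is $\A$-invariant, so $Me=\rho e$. Choose linear coordinates on $E$
that include $u=G(x_0)(e,\cdot)$ and a coordinate $z$ with $\p_z=e$. The only term of $g^*$
that contains $\p_u$ is $2\rho^{-2}\p_u\p_z$. By (O1), we may regard $u$ as a null essential
coordinate.

It remains to treat systems with a null coordinate $t$. There is only one, because the
differentials of the null coordinates span an isotropic subspace. Denote its term in
\eqref{eq:normal} by $2\varphi^0\p_t\,\theta(t)$.

\begin{Lemma}\label{lem:null}
We have $K\le0$, and there are coordinates in which $g=Z^{-2}(2\,du\,dv+|dX|^2)$, where $Z=1$
if $K=0$ and $Z=X^1$ if $K=-1$. After normalisation, $t=u$, $\theta=\p_v$ and $\varphi^0=Z^2$.
\end{Lemma}

\begin{proof}
Let $\mathcal V$ be the $(n+1)$-dimensional space of solutions of $\nabla\nabla\ell+K\ell g=0$.
It carries the constant form $\ip\ell{\ell'}=g^*(d\ell,d\ell')+K\ell\ell'$. Its maximal
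isotropic subspaces have dimension one if $K=1$ and dimension two if $K\le0$. Killing fields
correspond bijectively to elements of $\Lambda^2\mathcal V$, by
$\ell\wedge\ell'\mapsto\ell'\nabla\ell-\ell\nabla\ell'$.

Along a geodesic, the derivative of $t$ is $\varphi^0\,p(\theta(t))$, and the momentum $p$ is
constant on $E$. By uniqueness for ODEs, a geodesic tangent to the hypersurface $t=c$ stays in
it. So this hypersurface is given by $\ell_c=0$, where $\ell_c\in\mathcal V$ depends smoothly
on $c$. Let $\mathcal N$ be the span of all $\ell_c$; then $\dim\mathcal N\ge2$. A Killing field
from $E$ preserves $t$, so every $\ell_c$ is an eigenvector for it. The eigenvalue is
continuous in $c$, hence constant. Thus $E$ acts on $\mathcal N$ by scalars.

On the hypersurface $t=c$, the Killing field $\theta(c)$ is proportional to $\nabla\ell_c$.
Therefore it corresponds to a bivector $\ell_c\wedge k_c$, and it acts on $\mathcal V$ by
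$$
\ell\mapsto\ip{\ell_c}\ell\,k_c-\ip{k_c}\ell\,\ell_c .
$$
Suppose that its scalar on $\mathcal N$ is nonzero. Then $\mathcal N$ is isotropic by
skew-symmetry, and the formula gives $\mathcal N=\R\ell_c$, a contradiction. So the scalar is
zero, and both $\ell_c$ and $k_c$ are orthogonal to $\mathcal N$. It follows that $K\le0$ and
that $\mathcal N$ is a maximal isotropic plane.

The relation $[\theta(c'),\theta(c)]=0$ now reads
$\ip{k_c}{k_{c'}}\,\ell_c\wedge\ell_{c'}=0$. By continuity, $k_c$ is null. By maximality,
$k_c\in\mathcal N$. So $\theta(c)$ lies in the line $\Lambda^2\mathcal N$.

By Witt's theorem, we can choose Cartesian or Poincar\'e coordinates in which
$\mathcal N=\operatorname{span}(1/Z,u/Z)$. Then $t$ is a function of $u$, and
$\Lambda^2\mathcal N$ corresponds to $\R\p_v$. Finally, $\varphi^0\theta=\nabla u=Z^2\p_v$.
\end{proof}

By (O2), the flat metric $\bar g=Z^2g$ has the form \eqref{eq:normal} in the same coordinates,
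with $\varphi^0=1$. The function $Z^{-2}$ is separable for it.

\subsection{Proof of Theorem \ref{thm:2} for flat metrics}

We have coordinates $(u,x,y,z)$ with $\p_z=\p_v$ and
$$
\bar g^*=2\p_u\p_z+\sum_i\varphi^i\p_i^2+G^{-1}+2B\,\p_z+C\p_z^2 .
$$
Here $G$ is a form and $B$ is a vector in the variables $y$. The entries of $G^{-1}$, $B$ and
$C$ are separable potentials in $(u,x)$. Write $X=X(u,x,y)$ and $v=z+s(u,x,y)$. In this
subsection a dot denotes $\p_u$, and $d$ is taken at fixed $u$. Comparing $\bar g$ with its
expression in Lemma \ref{lem:null}, we get
\begin{gather}
|dX|^2=h_u:=\textstyle\sum_i(dx^i)^2/\varphi^i+G,\label{eq:A}\\
\ip{\dot X}{dX}+ds=-G(B,dy),\label{eq:B}\\
|\dot X|^2+2\dot s=G(B,B)-C.\label{eq:C}
\end{gather}
We may assume that $0$ lies in the range of $u$.

{\bf Step 1. The functions $\varphi^i$.} The submanifold $\Sigma=\{y=\mathrm{const}\}$ is
totally geodesic for the Euclidean metric $h_u$. So it is flat, and $\nabla dX=0$ on it.
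Differentiating \eqref{eq:B} on $\Sigma$ gives $\frac12\dot h_u=-\nabla ds$. This is a Codazzi
tensor with eigenvalues $\kappa_i=-\frac12\p_u\ln\varphi^i$. Hence, for $i\neq j$,
$$
\p_j\kappa_i=-\tfrac12(\kappa_j-\kappa_i)\,\p_j\ln\varphi^i .
$$
On the other hand, \eqref{eq:pot} for $V=\varphi^i$ and the variables $u,x^j$ gives
$\p_j\kappa_i=(\kappa_j-\kappa_i)\p_j\ln\varphi^i$ for all $i,j$. So $\kappa_i$ depends on $u$
only, and $\kappa_i=\kappa_j$ whenever $\varphi^i$ depends on $x^j$.

Apply Fact \ref{fact:BKM} to $h_0|_\Sigma$, and let $\gamma$ run over the components of the
forest. We obtain $h_u|_\Sigma=\sum f_\gamma(u)g_\gamma$ with $f_\gamma(0)=1$. Every separable
potential has the form
\begin{equation}\label{eq:split}
V=V_0(u)+\sum_\gamma V_\gamma/f_\gamma(u),
\end{equation}
where $V_\gamma$ is separable for $g_\gamma$. The terms $B_0(u)$ and $C_0(u)$ can always be
removed by adding functions of $u$ to $y$ and $z$.

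{\bf Step 2. The form $G$.} Apply Lemma \ref{lem:curv} to $h_u$. Since $G$ is positive
definite, $\A$ is diagonalisable over $\R$. So $G=\sum\rho_j^2(dy^j)^2$ in some basis, where
the $\rho_j$ are affine functions on $\Sigma$. Their gradients are mutually orthogonal by the
symmetry of $\Theta$. After scaling, either $|\nabla\rho_j|=1$ and $y^j$ is a polar angle, or
$\rho_j=1$ and $y^j$ is a Cartesian coordinate.

Fix such a basis at $u=0$. By \eqref{eq:split}, each nonconstant $\rho_j$ depends on the
coordinates of a single component $\gamma(j)$, and
$$
G^{-1}=U(u)+\sum_{\text{angles}}\frac{\p_{y^j}^2}{f_{\gamma(j)}\,\rho_j^2}.
$$
The tensor $U(u)$ is the limit of the rational function $G^{-1}$ along a generic ray in the
affine span of $\Sigma$. Apply the previous paragraph at time $u$. It shows that $U(u)$ is the
inverse of a positive form on the space of those constant combinations of the $\p_{y^j}$ that
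act on $X$ by translations. This space does not depend on $u$, because a Killing field of
$\bar g$ has constant linear part. So it is spanned by the Cartesian $\p_{y^j}$.

Add each term $\rho_j^2(dy^j)^2$ with an angle $y^j$ to $g_{\gamma(j)}$. By (O1), we obtain
Euclidean metrics $g_\gamma=|d\xi_\gamma|^2$ in orthogonal separating coordinates, still with
connected forests. Let $q$ consist of all $\xi_\gamma$ and the Cartesian $y^j$. The metric
$h_u$ has constant coefficients in $q$. So $X$ is affine in $q$ for every $u$.

{\bf Step 3. The terms $B$ and $C$.} Write $G(B,dy)=\sum\beta_j\,dy^j$. By \eqref{eq:B}, the
2-form $\sum d\beta_j\wedge dy^j$ has constant coefficients in $q$. For Cartesian $y^j$, it
follows that $\beta_j$, and hence $B^j$, is affine in $\xi$.

For an angle $y^j$, this constant 2-form is invariant under the rotations of a plane. So it is
a multiple of the area form of that plane plus a form on the orthogonal complement. Hence
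$\beta_j=c_1(u)\rho_j^2+c_2(u)$ and $B^j=(c_1+c_2\rho_j^{-2})/f_{\gamma(j)}$. By
\eqref{eq:split}, $c_2$ is constant. We replace $z$ by $z-c_2y^j$ and remove $B_0(u)$. This
gives $B^j=0$ and does not change the form of $h_u$. From now on, $y$ denotes only the
Cartesian $y^j$.

Now \eqref{eq:B} and \eqref{eq:C} show that $s$ and $C$ are polynomials of degree at most two
in $q$. By Lemma \ref{lem:eucl}, we may assume that
$$
B=\sum_\xi\frac{\xi\,b_\xi}{f},\qquad C=\sum_\xi\frac{\omega_\xi\xi^2+c_\xi\xi}{f}.
$$
Here $\xi$ runs over the Cartesian coordinates of all factors, and $f$ is the function
$f_\gamma$ of the factor containing $\xi$. The constant vector $b_\xi$ and the number $c_\xi$
vanish unless $\xi=Y_\gamma$ in a parabolic factor. The numbers $\omega_\xi$ are all equal
within a central factor, and $\omega_Y=4\omega_{\xi'}$ within a parabolic one.

{\bf Step 4. The dependence on $u$.} Write $X=\sum_\xi\xi\,a_\xi(u)+\Lambda(u)y+X_0(u)$, and put
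$e_\xi=\Lambda b_\xi$. By \eqref{eq:A}, $|a_\xi|^2=f$, and the vectors $a_\xi$ are orthogonal
to each other and to the image of $\Lambda$. By \eqref{eq:B}, $\Lambda^\top\dot\Lambda$ is
symmetric.

Geodesics with $p_z=1$ have $u$ as an affine parameter. They satisfy
$$
\frac{d\xi}{du}=\frac{p_\xi}f,\qquad
\frac{dp_\xi}{du}=-\frac{\omega_\xi\xi+p_y(b_\xi)+c_\xi/2}f,\qquad
\frac{dy}{du}=Up_y+B,\qquad \frac{dp_y}{du}=0.
$$
Along them $d^2X/du^2=0$. The coefficients of $y$, $p_\xi$ and $\xi$ in this equation give, with
the index $\xi$ omitted,
\begin{equation}\label{eq:a}
\ddot\Lambda=0,\qquad 2f\dot a=\dot fa-e,\qquad f^2\ddot a+2f\dot e-\dot fe-\omega a=0.
\end{equation}
Put $\delta=\frac14(2f\ddot f-\dot f^2)$. Eliminating $\ddot a$, we get
\begin{equation}\label{eq:e}
2f\dot e=\dot fe+\varepsilon a,\qquad\varepsilon=\tfrac43(\omega-\delta).
\end{equation}
Differentiating $\ip ae=0$ gives $|e|^2=\varepsilon f$. By \eqref{eq:e}, $|e|^2/f$ is constant.
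So $\varepsilon$ and $\delta$ are constant, and $f$ is a polynomial of degree at most two.
Differentiating \eqref{eq:e} and using $\ddot e=0$, we get $(4\delta-\varepsilon)e=0$. Thus
\begin{equation}\label{eq:omega}
\omega_\xi=\delta\ \text{ if }b_\xi=0,\qquad
\omega_\xi=4\delta>0\ \text{ and }\ |e_\xi|^2=4\delta f\ \text{ if }b_\xi\ne0 .
\end{equation}

For $\xi\neq\zeta$, differentiating $\ip{a_\xi}{e_\zeta}=0$ gives $\ip{e_\xi}{e_\zeta}=0$. For a
constant vector $c$ we have
$$
\p_u\ip{\Lambda c}{e_\xi}=2\ip{\Lambda c}{\dot e_\xi}=(\dot f/f)\ip{\Lambda c}{e_\xi}.
$$
So the space $E_0=\{c:\Lambda c\perp e_\xi\text{ for all }\xi\}$ does not depend on $u$. For
$c\in E_0$, equations \eqref{eq:a} and \eqref{eq:e} show that $\dot\Lambda c$ is orthogonal to
all $a_\xi$ and $e_\xi$. Hence it lies in $\Lambda E_0$. So on $E_0$ we have
$\Lambda(u)=\Lambda(0)(1+uR)$, where $R$ is self-adjoint for $\Lambda(0)^\top\Lambda(0)$.

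Take an orthonormal eigenbasis $\p_{y^j}$ of $R$, with eigenvalues $\nu_j$. Complete it by the
vectors $\p_{y_\gamma}=b_{Y_\gamma}/(2\sqrt{\delta_\gamma})$, for those $\gamma$ with
$b_{Y_\gamma}\ne0$. Then
$$
U=\sum_\gamma\frac{\p_{y_\gamma}^2}{f_\gamma}+\sum_j\frac{\p_{y^j}^2}{(1+\nu_ju)^2}.
$$
The second sum consists of one-dimensional factors of type (a) with $\delta=0$. We identify the
other factors using \eqref{eq:omega}.
\begin{itemize}
\item If $b_{Y_\gamma}\ne0$, we remove $c_{Y_\gamma}$ by adding a multiple of $y_\gamma$ to $z$.
This gives type (c).
\item A central factor of dimension at least two is of type (a).
\item A parabolic factor of dimension at least two with $b_{Y_\gamma}=0$ has
$\delta=\omega_Y=4\omega_{\xi'}=4\delta$. So $\delta=0$, and it is of type (b).
\item A one-dimensional factor with $b_{Y_\gamma}=0$ is of type (b) if $\delta=0$. Otherwise a
shift of $\xi$ brings it to type (a).
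\end{itemize}
So $\bar g$ is given by \eqref{eq:heat}. This proves Theorem \ref{thm:2} for $K=0$.

\subsection{Proof of Theorem \ref{thm:2} for metrics of negative curvature}

We know that $g=Z^{-2}\bar g$, where $\bar g$ is given by \eqref{eq:heat}. The function $Z=X^1$
is affine in $q$ for every $u$, and $Z^{-2}$ has the form \eqref{eq:split}. So $\rho=Z|_{u=0}$
is an affine function with unit gradient on a single factor $g_\gamma$, and $\rho^{-2}$ is
separable. Moreover, $Z^{-2}=V_0(u)+1/(f_\gamma\rho^2)$. Passing to the limit along a generic
ray gives $V_0=0$. So $Z=\sqrt{f_\gamma}\,\rho$.

If the factor has dimension at least two, then $\rho$ is a mirror by Lemma \ref{lem:eucl}.
Suppose that it is one-dimensional, so that $\pm\rho=\xi+\rho_0$. The function $Z$ is affine
along the geodesics of $\bar g$. With $d\tau=du/f_\gamma$, this means that
$d^2\rho/d\tau^2+\delta\rho=0$ along them. In types (a), (b) and (c), $d^2\xi/d\tau^2$ equals
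$$
-\delta\xi,\qquad -c/2,\qquad -2\sqrt\delta\,(p_y+2\sqrt\delta\,\xi).
$$
So type (c) is impossible, and in type (b) we have $c=0$. Thus the factor is of type (a), and
$\delta\rho_0=0$. If $\delta=0$, we shift $\xi$ to make $\rho_0=0$. So $\rho$ is a mirror, and
Theorem \ref{thm:2} is proved.

\section{Proof of Theorem \ref{thm:3}}

For a connected forest, let $\W$ be the span of $1$ and the functions $\mu_j$. Let $\chi$, $P$
and $a$ refer to the root. Let $\gamma$ run over the vertices adjacent to the root, and denote
by $g_\gamma$ and $\W_\gamma$ the metric \eqref{eq:g0} and the space $\W$ of the subtree
$\{\beta\succeq\gamma\}$. Then $F_\gamma=\chi(\lambda_\gamma)$ and
\begin{equation}\label{eq:W}
\W=\W_0+\sum_\gamma F_\gamma\W_\gamma,\qquad \W_0=\operatorname{span}\{\chi(t):t\in\R\}.
\end{equation}
The $\mu_j$ are local coordinates, because they determine the blocks one after another,
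starting from the root.

\subsection{The metrics \eqref{eq:CH} are separable and have constant holomorphic curvature}

Put $H_{jk}=g_0^*(d\mu_j,d\mu_k)$. For every $t$, the function $F_\alpha\chi_\alpha(t)$ lies in
$\W$. So it equals $c_0(t)+\sum_jc_j(t)\mu_j$ for some polynomials $c_j$. Differentiate at fixed
$t$, and then put $t=x^i$ with $i\in\alpha$. We get
$\sum_jc_j(x^i)d\mu_j=-P_\alpha(x^i)g_{ii}\,dx^i$. Hence
$\vartheta_{ij}=g_{ii}\,\p x^i/\p\mu_j$ depends on $x^i$ only. This has two consequences.

First, the entries $(H^{-1})_{jk}=\sum_ig^{ii}\vartheta_{ij}\vartheta_{ik}$ are separable. So
\eqref{eq:CH} is of the form \eqref{eq:normal}.

Second, the forms $\sum_k(H^{-1})_{jk}d\mu_k=\sum_i\vartheta_{ij}dx^i$ are closed. Denote them
by $ds^j$. Then $g=\sum H_{jk}(ds^jds^k+dy^jdy^k)$, and the symmetric matrix
$H_{jk}=\p\mu_j/\p s^k$ is a Hessian. So $g$ is K\"ahler, with holomorphic coordinates
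$s^j+\mathrm iy^j$. Up to a constant factor, its curvature $R_{l\bar jm\bar k}$ is
\begin{equation}\label{eq:R}
\frac{\p^2H_{jk}}{\p s^l\p s^m}
-\sum_{p,q}\frac{\p H_{lm}}{\p s^p}(H^{-1})_{pq}\frac{\p H_{jk}}{\p s^q}
=\sum_{p,q}H_{lp}H_{mq}\frac{\p^2H_{jk}}{\p\mu_p\p\mu_q}.
\end{equation}

We claim that $\W$ is closed under the product $\phi\circ\psi=g_0^*(d\phi,d\psi)-a\phi\psi$. We
prove this for all connected forests, of any curvature, by induction. By \eqref{eq:lagr},
$$
\chi(s)\circ\chi(t)=-\frac{P(s)\chi(t)-P(t)\chi(s)}{s-t}.
$$
So $\W_0\circ\W_0\subset\W_0$. By (ii) and (iii), we also get $\W_0\circ F_\gamma\subset\R F_\gamma$,
$F_\gamma\circ F_\gamma=-a_\gamma F_\gamma$, and $F_\gamma\circ F_{\gamma'}=0$ for
$\gamma\ne\gamma'$. Let $\phi_0\in\W_0$, $\phi,\psi\in\W_\gamma$ and $\psi'\in\W_{\gamma'}$. Then
\begin{gather*}
\phi_0\circ(F_\gamma\phi)=(\phi_0\circ F_\gamma)\,\phi,\qquad
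(F_\gamma\phi)\circ(F_{\gamma'}\psi')=0,\\
(F_\gamma\phi)\circ(F_\gamma\psi)=F_\gamma\bigl(g_\gamma^*(d\phi,d\psi)-a_\gamma\phi\psi\bigr).
\end{gather*}
The claim now follows from \eqref{eq:W} and the induction hypothesis.

Thus $H_{jk}-a\mu_j\mu_k$ is affine in $\mu$, and \eqref{eq:R} equals
$a(H_{lj}H_{mk}+H_{lk}H_{mj})$. So the holomorphic curvature is constant. It equals $-4$,
because $y=\mathrm{const}$ is a totally geodesic Lagrangian submanifold of curvature $-1$.

\subsection{Every separating system has the form \eqref{eq:CH}}

A Riemannian metric has no null coordinates. By \cite[\S4]{BDMN}, every system
\eqref{eq:normal} on $\C H^n$, $n\ge2$, has exactly $n$ ignorable coordinates. So $g=g_0+G$,
and $E$ is an $n$-dimensional abelian subalgebra of $\mathfrak{su}(1,n)$.

As in \cite{BKW83,BKW85}, we lift the problem to the circle bundle. This is the anti-de Sitter
space $\{\ip\zeta\zeta=-1\}\subset\C^{1,n}$, where $\ip\cdot\cdot$ is the real part of the
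Hermitian form. Let $J$ be multiplication by $\mathrm i$, and put
$\tilde E=E\oplus\R J\subset\mathfrak u(1,n)$.

For $e,e'\in\tilde E$, the operator $Jee'$ is skew-symmetric, so $\ip{e\zeta}{Je'\zeta}=0$. By
counting dimensions, the commuting vector fields $Je\zeta$ span the orthogonal complement of
the $\tilde E$-orbits in $\C^{1,n}$. So the distribution orthogonal to the orbits in anti-de
Sitter space is integrable. Its leaves project isometrically onto the submanifolds
$y=\mathrm{const}$. We obtain coordinates in which the anti-de Sitter metric is $g_0+\tilde G$.
The tensor $G^{-1}$ is the restriction of $\tilde G^{-1}$ to the covectors that annihilate $J$.

We show that all entries of $\tilde G^{-1}$ are separable. Apply Lemma \ref{lem:curv} to
$g_0+\tilde G$. As a tangent vector, $w_iJ$ equals $\nabla_{\p_i}(J\zeta)=J\p_i$. These vectors
and $J\zeta$ span the tangent space of the orbit, so $\A J=\tilde E$.

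Suppose that $0\neq c\in\A$ and that the form $\tilde G(x_0)(c\,\cdot,\cdot)$ vanishes on
$J^\perp$. Then $c(J^\perp)\subset\R J$. So $c$ has rank at most two and, being self-adjoint,
contains $J$ in its image. This image is $\A$-invariant, so it equals $\tilde E$. This is
impossible, since $\dim\tilde E\ge3$. Thus restriction to $J^\perp$ is injective on $\A$. As
$M^{-2}\in\A$, the entries of $\tilde G^{-1}$ are constant linear combinations of the entries of
$G^{-1}$. Hence they are separable.

By Theorem \ref{thm:1}, $g_0$ is given by \eqref{eq:g0} with $K=-1$, and
$\tilde G=\eta(D\,\cdot,\cdot)$. Let $\alpha$ be the root, and put
$D^{(\gamma)}=\prod_{\beta\succeq\gamma}D_\beta$. Condition (iv) gives
$$
D=D_\alpha+\sum_{\nx(\gamma)=\alpha}\lambda_\gamma^{-n_\alpha}F_\gamma\,(D^{(\gamma)}-1).
$$
By induction and \eqref{eq:W}, the entries of $\tilde G$ lie in $\W$.

In particular, $\W$ contains the functions
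$\frac12\tilde G(J,e)=\frac12\ip{J\zeta}{e\zeta}$, $e\in E$. These are the Hamiltonians of the
Killing fields $e$ on $\C H^n$. Together with the constants they span a space of dimension
$n+1$, which is therefore all of $\W$. After a linear change of $y$, we have
$\p_{y^j}=J\nabla\mu_j$. Then $G_{jk}=g_0^*(d\mu_j,d\mu_k)$. Theorem \ref{thm:3} is proved.

\end{document}
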